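# Phase separation of binary fluids in shear flow: rigorous bounds on the growth laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domain growth in a sheared binary mixture is studied analytically for the scalar Ginzburg–Landau convection-diffusion equation in $d=2$ and $d=3$. At $T=0$ we prove that, on time average, the mean deviation from the pure phases cannot decay faster than $t^{-1/3}$, nor the free-energy density faster than $t^{-2/5}$. The constants are independent of the shear rate $\gamma$ and of the system size. We also prove that domains which keep a thickness $R$ for a time $R^3$ are correlated along the flow over a distance at least of order $\gamma R^4$. The transverse and longitudinal exponents thus obey $\alpha_\perp\le1/3$ and $\alpha_x\ge4\alpha_\perp$, with equality at the renormalization-group values. If the rate $t^{-1/3}$ is attained, the structure factor is confined to a fixed shell in the predicted scaling variables. Weaker bounds hold at any temperature.

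## I. Introduction

After a quench into the coexistence region, a binary mixture breaks into domains whose size $R$ increases with time. When mass is carried by diffusion alone, $R\sim t^{1/3}$ [1,2]. One half of this law is a theorem. Kohn and Otto [3] proved that the free-energy density, which is of order $1/R$, cannot decay faster than $t^{-1/3}$ in a time-averaged sense.

Much less is established under shear [4]. The domains are drawn out along the flow, and their length $R_x\sim t^{\alpha_x}$ must be distinguished from their thickness $R_\perp\sim t^{\alpha_\perp}$. The large-$N$ vector model [5] was solved asymptotically by Rapapa and Bray [6]. For the physical, scalar case, scaling and renormalization-group arguments [6,7] predict $R_\perp\sim t^{1/3}$, $R_x\sim\gamma t^{4/3}$, and an excess viscosity decaying as $t^{-5/3}$.

Corberi, Gonnella and Lamura [8] tested this prediction by simulations in $d=2$ and $d=3$. They resolved a four-peaked structure factor, but the accessible times were too short to determine the exponents. Berthier's later simulations in $d=2$ [9] favour $\alpha_x=1$ and $\alpha_\perp=0$. The closest rigorous results concern a fixed cell and a sufficiently strong flow. Such a flow suppresses separation if it is mixing [10], and produces stripes from prepared data if it is a shear [11]. We know of no rigorous bound on the growth exponents under shear.

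The method of Ref. [3] meets two obstacles here. The flow does work on the mixture, so the free energy no longer controls the dissipation. Moreover, advection alone can turn thin, backward-tilted lamellae into thick ones. Two questions therefore need a different argument: i) whether the flow can make the domains thicken faster than at rest, and ii) how long it forces them to become.

We answer both by inequalities that hold for every smooth solution, starting from a well-mixed state in the case of i). With the usual identification of $1/R_\perp$ with the density of interfaces, specified in Sec. II, they give at $T=0$

$$\alpha_\perp\le\tfrac13,\qquad \alpha_x\ge4\alpha_\perp .\tag{1}$$

The predicted pair $(1/3,4/3)$ is the corner of this region. The results are one-sided: we do not prove that the corner is reached.

The argument has two ingredients. Conservation makes long-wavelength modes slow, by two powers of the wave number, as in Yeung's analysis of the structure factor [12]. Shear carries any mode with $k_x\neq0$ to short wavelengths, where a coarse pattern has little weight. The second effect is the mechanism behind the averaging lemmas of kinetic theory [13,14], which we adapt with $y$ in the role of velocity.

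Section II defines the model and the observables. Section III treats $T=0$, and Sec. IV includes thermal noise. Section V discusses what remains open.

## II. The model

In the units of Ref. [8] the order parameter obeys

$$\partial_t\varphi+\gamma y\,\partial_x\varphi=\nabla^2\mu+\eta,\qquad \mu=\varphi^3-\varphi-\nabla^2\varphi,\tag{2}$$

with $\gamma>0$. Until Sec. IV the noise $\eta$ is absent and solutions are smooth. Lees–Edwards boundary conditions in a cell of side $L$ amount to the expansion

$$\varphi=\sum_{\mathbf q}\varphi_{\mathbf q}(t)\,e^{i\mathbf k_{\mathbf q}(t)\cdot\mathbf r},\qquad \mathbf k_{\mathbf q}(t)=\mathbf q-\gamma t\,q_x\mathbf e_y,\qquad \mathbf q\in\tfrac{2\pi}{L}\mathbb Z^d,\tag{3}$$

in which Eq. (2) reads

$$\dot\varphi_{\mathbf q}=-|\mathbf k_{\mathbf q}|^2\mu_{\mathbf q}+\eta_{\mathbf q}.\tag{4}$$

Brackets denote the average over the cell and over any randomness, and $\|f\|_p=\langle|f|^p\rangle^{1/p}$. A bar denotes the time average over $[0,t]$. The structure factor is $S_{\mathbf q}=\langle|\varphi_{\mathbf q}|^2\rangle$. The *weight* of a region of wave vectors is the sum of $S_{\mathbf q}$ over the modes with $\mathbf k_{\mathbf q}$ in it, so the total weight is $\langle\varphi^2\rangle$. The letters $c$ and $C$ denote positive constants depending only on $d$.

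The progress of separation is measured by

$$E=\left\langle\tfrac14(1-\varphi^2)^2+\tfrac12|\nabla\varphi|^2\right\rangle,\qquad M=\langle|1-\varphi^4|\rangle .\tag{5}$$

Here $E$ is the free-energy density and $M$ is the mean deviation from the pure phases $\varphi=\pm1$. In the standard picture of domains with sharp walls, both are of order $1/R_\perp$. For $M$, the walls and the Gibbs–Thomson shift of the bulk composition each contribute at this order. We use $E\sim M\sim1/R_\perp$ only to translate the theorems into exponents.

We also need $U=\langle|\varphi^3-\varphi|\rangle$ and $D=\langle|\nabla\mu|^2\rangle$. Since $|\varphi|\le1+\varphi^2$ and $\langle|1-\varphi^2|\rangle\le2\sqrt E$,

$$U\le M,\qquad U\le2\sqrt E\,(1+\sqrt E),\qquad \|\varphi\|_1\ge1-2\sqrt E .\tag{6}$$

The energy balance involves the excess viscosity $\Delta\eta$:

$$\dot E=-D+\gamma^2\Delta\eta,\qquad \Delta\eta=-\gamma^{-1}\langle\partial_x\varphi\,\partial_y\varphi\rangle .\tag{7}$$

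Spatial correlations are described by

$$g(\mathbf h)=\langle[\varphi(\mathbf r+\mathbf h)-\varphi(\mathbf r)]^2\rangle,\qquad \sigma=\sup_{\mathbf h\ne0}\frac{g(\mathbf h)}{|\mathbf h|}.\tag{8}$$

We define $R_x$ as the smallest $h>0$ with $g(h\mathbf e_x)\ge1$, or as infinity if there is none. For $\langle\varphi^2\rangle\simeq1$ this is the half-height length of the correlation function along the flow.

Finally, let $w(r)$ be the initial weight of the region $|\mathbf k|\le1/r$. The initial state is called *well mixed* if, for some $\ell_0\ge1$,

$$\langle\varphi^2\rangle_{t=0}\le1,\qquad w(r)\le\ell_0/r\quad\text{for all }r>0.\tag{9}$$

A disordered critical mixture with short-range correlations satisfies this with a microscopic $\ell_0$, independent of $L$.

## III. Growth laws: T = 0

### A. Filters advected by the flow

We first bound $\sigma$ by the energy, using the Modica–Mortola function $\Phi$ with $\Phi'(u)=|1-u^2|$ [15]. The set where $\big||u|-1\big|\le v$ has measure at most $4v$, and $\Phi'\ge\big||u|-1\big|$. Hence $|\Phi(b)-\Phi(a)|\ge(b-a)^2/8$. Also $\langle|\nabla\Phi(\varphi)|\rangle\le\sqrt2\,E$. It follows that $g(\mathbf h)\le8\sqrt2\,|\mathbf h|E$, and so

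$$\sigma\le12E.\tag{10}$$

A *filter* $a(\mathbf k)$ acts by multiplying each mode by $a(\mathbf k_{\mathbf q})$. This is a convolution, so $\|af\|_p\le[a]\,\|f\|_p$, where $[a]$ is the total variation of the kernel. The number $[a]$ is submultiplicative and is unchanged by invertible linear transformations of $\mathbf k$.

Fix a smooth even function $0\le\zeta\le1$, equal to 1 on $[-1,1]$ and to 0 outside $(-2,2)$. Set

$$G_r=\zeta(r|\mathbf k|),\qquad X_\lambda=\zeta(\lambda k_x).$$

Then $[G_r],[X_\lambda]\le C$. The kernels of $1-G_r$ and $\nabla^4G_r$ have zero integral, so these filters act only on increments of $\varphi$. Minkowski's inequality and Eq. (8) give

$$\|(1-G_r)\varphi\|_2+r^4\|\nabla^4G_r\varphi\|_2\le C\sqrt{r\sigma}.\tag{11}$$

Diffusive transport at scale $r$ is measured by $J_r=\|\nabla^2G_r\mu\|_1$. Inserting the definition of $\mu$, or placing one derivative on $\mu$, we obtain respectively

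$$J_r\le C\left(r^{-2}U+r^{-4}\sqrt{r\sigma}\right),\qquad J_r\le Cr^{-1}\sqrt D.\tag{12}$$

The first bound does not involve the dissipation, and this removes the first obstacle mentioned in Sec. I.

If $E\le1$, then $\|\varphi\|_4\le C$. For a filter with $[a]\le C$, Hölder's inequality then converts $L^1$ bounds into weights:

$$\text{weight of }\{a=1\}\le\|a\varphi\|_2^2\le\|a\varphi\|_1^{2/3}\|a\varphi\|_4^{4/3}\le C\|a\varphi\|_1^{2/3}.\tag{13}$$

Now let a filter $a$ be given at time $s$. For $u\le s$, carry it backwards with the flow:

$$a^u(\mathbf k)=a\big(\mathbf k-\gamma(s-u)k_x\mathbf e_y\big).$$

Then $[a^u]=[a]$ and $a^u(\mathbf k_{\mathbf q}(u))=a(\mathbf k_{\mathbf q}(s))$. By Eq. (4), in the comoving coordinates $\mathbf r-\gamma uy\,\mathbf e_x$ the field $a^u\varphi(u)$ has $u$-derivative $a^u\nabla^2\mu(u)$. This change of coordinates preserves all averages. Suppose that $a^u$ is supported in $|\mathbf k|\le1/\rho$ for $s-\tau\le u\le s$. Then $a^u=a^uG_\rho$, and

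$$\|a\varphi(s)\|_1\le\|a^{s-\tau}\varphi(s-\tau)\|_1+[a]\int_{s-\tau}^sJ_\rho\,du.\tag{14}$$

We apply this inequality in two ways.

**Modes that have always had long wavelengths.** Let $s\le t$, $\lambda=\gamma t\ell/2$ and $a=X_\lambda G_\ell$. On the support of $a$ we have $|\mathbf k|\le2/\ell$ and $\gamma t|k_x|\le4/\ell$. Thus $a^u$ is supported in $|\mathbf k|\le6/\ell$ for all $0\le u\le s$, and

$$\|X_\lambda G_\ell\varphi(s)\|_1\le w(\ell/6)^{1/2}+C\int_0^tJ_{\ell/6}\,du.\tag{15}$$

**Modes that have been carried in from short wavelengths.** Let $\ell>0$, $0<\tau\le s$ and $\lambda=\gamma\tau\ell$. Put $r_j=2^{-j}\ell$ and $\tau_j=16^{-j}\tau$. We claim that

$$\|(1-X_\lambda)\varphi(s)\|_1\le C\sum_{j\ge0}\left\{\sqrt{r_j\sigma(s)}+\sqrt{r_j\sigma(s-\tau_j)}+\int_{s-\tau_j}^sJ_{r_j/65}\,du\right\}.\tag{16}$$

To prove it, set $\lambda_j=\gamma\tau_jr_j=32^{-j}\lambda$ and $Y_j=X_{\lambda_{j+1}}-X_{\lambda_j}$. Then $1-X_\lambda=\sum_jY_j$, and $Y_j$ is supported in $1/\lambda_j\le|k_x|\le64/\lambda_j$. Write

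$$Y_j=Y_j(1-G_{4r_j})+a,\qquad a=Y_jG_{4r_j}.$$

By Eq. (11), the first piece contributes at most $C\sqrt{r_j\sigma(s)}$.

On the support of $a$ we have $|\mathbf k|\le1/(2r_j)$. Going back by at most $\tau_j$ shifts $k_y$ by at most $64/r_j$, so Eq. (14) applies with $\rho=r_j/65$. Going back by exactly $\tau_j$ shifts $k_y$ by at least $1/r_j$. The filter $a^{s-\tau_j}$ is therefore supported in $|\mathbf k|\ge1/(2r_j)$, where $G_{4r_j}=0$. Consequently

$$\|a^{s-\tau_j}\varphi(s-\tau_j)\|_1\le C\|(1-G_{4r_j})\varphi(s-\tau_j)\|_1\le C\sqrt{r_j\sigma(s-\tau_j)}.$$

Summing over $j$ proves Eq. (16). This removes the second obstacle: thick domains produced by advection are accounted for by the interfaces they had earlier.

### B. Thickness of the domains

**Theorem 1.** *For every well-mixed initial state, all $\gamma$ and $L$, and all $t\ge C\ell_0^3$,*

$$\overline M\ge c\,t^{-1/3},\qquad \overline E\ge c\,t^{-2/5}.\tag{17}$$

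*Proof.* Take $\ell\ge t^{1/4}$, $\tau=t/2$ and $\lambda=\gamma t\ell/2$. For $t/2\le s\le t$, decompose

$$\varphi=(1-X_\lambda)\varphi+X_\lambda(1-G_\ell)\varphi+X_\lambda G_\ell\varphi .$$

Bound the three terms by Eqs. (16), (11) and (15), and average over $s$.

By Jensen's inequality, the averages of $\sqrt{\sigma(s)}$ and $\sqrt{\sigma(s-\tau_j)}$ are at most $\sqrt{2\overline\sigma}$. By Fubini's theorem, the average of $\int_{s-\tau_j}^sJ\,du$ is at most $16^{-j}\int_0^tJ\,du$. Either bound in Eq. (12) makes the series in $j$ geometric. Using Eq. (6) for the left side and $t\ell^{-4}\le1$, we obtain

$$1-2\sqrt{2\overline E}\le w(\ell/6)^{1/2}+C\sqrt{\ell\,\overline\sigma}+C\min\left\{\frac{t\,\overline U}{\ell^2},\ \frac1\ell\int_0^t\sqrt D\,du\right\}.\tag{18}$$

Suppose first that $\overline E\le1/128$. For $\ell\ge24\ell_0$, the last two terms in Eq. (18) must add up to at least $1/4$. We make two choices of $\ell$, using Eqs. (6) and (10) in each.

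- The choice $\ell=t^{2/5}$, with $\overline U\le C\sqrt{\overline E}$, gives $1\le C\sqrt{t^{2/5}\overline E}$. This is the second bound in Eq. (17).
- The choice $\ell=t^{1/3}$, with $\overline U\le\overline M$, gives $\overline E+\overline M\ge ct^{-1/3}$.

Both conclusions are trivial if $\overline E>1/128$. It remains to control $\overline E$ by $\overline M$.

For this we use a nonlinear interpolation inequality of the kind proved in Ref. [16]. Let $f$ be smooth on an interval of length $1/2$, and let $m=\min|f'|$. From $|f'|\le m+\int|f''|$ we get $\int f'^2\le m^2+\frac12\int f''^2$. If $m>0$, then $f$ is monotone, and the set where $\big||f|-1\big|\le m/16$ has measure at most $1/4$. Hence $\int(1-f^2)^2\ge m^2/1024$. Averaging over all segments parallel to the axes gives

$$\langle|\nabla\varphi|^2\rangle\le\tfrac12\langle(\nabla^2\varphi)^2\rangle+CM,\tag{19}$$

where we used $\sum_ik_i^4\le|\mathbf k|^4$ and $(1-\varphi^2)^2\le|1-\varphi^4|$.

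Advection does not change $\langle\varphi^2\rangle$. Equations (2) and (19) therefore give

$$\tfrac12\frac{d}{dt}\langle\varphi^2\rangle=\langle(1-3\varphi^2)|\nabla\varphi|^2\rangle-\langle(\nabla^2\varphi)^2\rangle\le-\langle|\nabla\varphi|^2\rangle+CM.$$

Integrating in time and using Eq. (9), we find

$$\overline E\le C\,\overline M+1/t.\tag{20}$$

For $t\ge C$ the last term is absorbed, which yields the first bound in Eq. (17). ∎

Theorem 1 gives the first inequality in Eq. (1). In $d=3$, fields independent of $x$ solve the unsheared two-dimensional equation. Any improvement of the exponent $1/3$ would thus contradict the Lifshitz–Slyozov law for that equation.

### C. Length along the flow

The next result needs no assumption on the initial state.

**Theorem 2.** *Let $0<\delta\le c$, and suppose that $E\le\delta$ throughout $[s-\tau,s]$. Then*

$$R_x(s)\ge c\,\gamma\,\delta^{-1}\min\{\tau,\delta^{-5/2}\}.\tag{21}$$

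*Suppose in addition that either (a) $M\le\delta$ on this interval, or (b) $\gamma^2\int_{s-\tau}^s\Delta\eta\,du\le\delta$. Then*

$$R_x(s)\ge c\,\gamma\,\delta^{-1}\min\{\tau,\delta^{-3}\}.\tag{22}$$

*Proof.* Let $\delta\le\epsilon\le1/4$ and $\ell=\epsilon/\delta\ge1$. Set $\tau'=\min\{\tau,\ell^{5/2}\}$ in the general case, and $\tau'=\min\{\tau,\ell^3\}$ in cases (a) and (b). Apply Eq. (16) with $\tau'$ in place of $\tau$, so that $\lambda=\gamma\tau'\ell$.

By Eq. (10), the terms containing $\sigma$ sum to at most $C\sqrt\epsilon$. Since $\tau'\le\ell^4$, the first bound in Eq. (12) shows that the integrals sum to at most

$$C\sqrt\epsilon+C\tau'\ell^{-2}\sup U.$$

This is at most $C\sqrt\epsilon$ in the general case, where $U\le C\sqrt\delta$, and in case (a), where $U\le\delta$.

In case (b), Eq. (7) gives $\int_{s-\tau}^sD\,du\le2\delta$. The second bound in Eq. (12) and the Schwarz inequality then bound the sum of the integrals by

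$$C\sum_jr_j^{-1}\sqrt{16^{-j}\tau'\delta}\le C\ell^{-1}\sqrt{\tau'\delta}\le C\sqrt\epsilon .$$

In every case $\|(1-X_\lambda)\varphi(s)\|_1\le C\sqrt\epsilon$. By Eq. (13),

$$\text{weight of }\{|k_x|\ge2/\lambda\}\le C\epsilon^{1/3}.\tag{23}$$

Since $\langle\varphi^2\rangle\le2$, we have for $h\le\lambda/4$

$$g(h\mathbf e_x)=\sum_{\mathbf q}4\sin^2(q_xh/2)\,S_{\mathbf q}\le2(2h/\lambda)^2+C\epsilon^{1/3}\le\tfrac12+C\epsilon^{1/3}.$$

For a small fixed $\epsilon$ this is less than 1, so $R_x\ge\lambda/4$. ∎

If $E\sim M\sim t^{-\alpha_\perp}$ with $0<\alpha_\perp\le1/3$, Eq. (22) with $\tau=t/2$ gives $\alpha_x\ge4\alpha_\perp$. The theorem also constrains interrupted coarsening: a stationary pattern with $R_\perp\gg1$ must have $R_x\ge c\gamma R_\perp^4$.

The estimate (22) is optimal for $\tau\le\delta^{-3}$, as tilted lamellae show. Take $\ell\gg1$ and a positive integer value of $\gamma\tau$. Put $\lambda=\gamma\tau\ell$, $L=2\pi\lambda$ and $\mathbf q=\mathbf e_x/\lambda-\mathbf e_y/\ell$. Start from $\varphi=f(\mathbf q\cdot\mathbf r)$, with $f(\xi+\pi)=-f(\xi)$ and walls of unit thickness, so that $E(0)\le C/\ell$.

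The solution remains an antiperiodic function of $\mathbf k_{\mathbf q}(t)\cdot\mathbf r$. For such a field,

$$\gamma^2|\Delta\eta|\le2\gamma|k_x/k_y|\,E\le2E/\tau .$$

By Eq. (7) and Gronwall's inequality, the hypotheses of case (b) hold on $[0,\tau]$ with $\delta=C/\ell$. A translation by $\pi\lambda\mathbf e_x$ reverses the sign of $\varphi$. Hence $R_x\le\pi\lambda\le C\gamma\tau/\delta$, which matches Eq. (22).

### D. The structure factor

We now suppose that separation proceeds at least at the Lifshitz–Slyozov rate. Precisely, let $A\ge1$, and assume that for all $0<s\le t$

$$E(s)\le As^{-1/3},\tag{24}$$

together with one of the following conditions on the same interval:

$$\text{(a)}\quad M(s)\le As^{-1/3},\qquad\qquad\text{(b)}\quad\gamma^2\Delta\eta(s)\le As^{-4/3}.$$

Condition (b) is weaker than the decay $t^{-5/3}$ with which the data of Ref. [8] were compared. Define the scaled wave number

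$$Q=t^{1/3}\sqrt{|\mathbf k|^2+\gamma^2t^2k_x^2}.\tag{25}$$

**Theorem 3.** *Assume a well-mixed initial state, Eq. (24), and (a) or (b). For $t$ larger than a threshold depending only on $A$ and $\ell_0$,*

$$12\,\overline E\ge\overline\sigma\ge cA^{-1}t^{-1/3},\qquad R_x(t)\ge cA^{-4}\gamma t^{4/3}.$$

*Moreover, for every $p>0$ there is $K=K(A,p)$ such that the weight outside the shell $1/K\le Q\le K$ is at most $p$, once $t$ exceeds a threshold depending only on $A$, $\ell_0$ and $p$.*

*Proof.* Theorem 2 applies on $[t/2,t]$ with $\delta=2At^{-1/3}$. This gives the bound on $R_x$.

In the proof of that theorem we now have $\ell=\epsilon t^{1/3}/(2A)$ and $\lambda=\gamma\ell^4$. By Eq. (23), the weight at $|k_x|\ge2/(\gamma\ell^4)$ is at most $C\epsilon^{1/3}$. By Eq. (11), the weight at $|\mathbf k|\ge2/\ell$ is at most $C\epsilon$. Taking $\epsilon$ small gives the outer boundary of the shell.

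For the remaining statements set instead $\ell=nt^{1/3}$, with $n\ge1$. In case (a), $t\overline U/\ell^2\le CA/n^2$. In case (b), Eq. (7) gives $\int_{u/2}^uD\le4Au^{-1/3}$, and hence $\int_{u/2}^u\sqrt D\le\sqrt{2A}\,u^{1/3}$. Summing over $u=2^{-j}t$ gives $\int_0^t\sqrt D\le C\sqrt A\,t^{1/3}$. Together with Eqs. (10), (12) and (24), this shows that in both cases

$$\min\left\{\frac{t\overline U}{\ell^2},\ \frac1\ell\int_0^t\sqrt D\,du\right\}+\int_0^tJ_{\ell/6}\,du\le\frac{CA}{n}.\tag{26}$$

Choose $n$ to be a large multiple of $A$. For large $t$, Eq. (18) then forces $\ell\,\overline\sigma\ge c$, which is the bound on $\overline\sigma$.

Finally, Eqs. (9), (15) and (26) give $\|X_\lambda G_\ell\varphi(t)\|_1\le CA/\sqrt n$, with $\lambda=\gamma t\ell/2$. This filter equals 1 on $Q\le1/n$. By Eq. (13), the weight of that region is at most $C(A/\sqrt n)^{2/3}$. Taking $n$ large gives the inner boundary. ∎

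The scaling variables $\gamma t^{4/3}k_x$, $t^{1/3}k_y$ and $t^{1/3}k_z$, which were postulated in Refs. [6,7], thus follow from the decay rate. In these variables the weight can neither escape to infinity nor collapse onto the origin.

Case (b) also shows that the observed decay of the viscosity is enough to restore the exponent $1/3$ for the free energy itself.

The bound on $\overline\sigma$ applies directly to the lengths measured in Ref. [8], namely $\widetilde R_i=\pi\sum S_{\mathbf q}/\sum|k_i|S_{\mathbf q}$. Indeed, $4\sin^2(\theta/2)\le2|\theta|$ gives $\sigma\le2\pi\langle\varphi^2\rangle\sum_i1/\widetilde R_i$. Under the hypotheses of Theorem 3, the shortest of these lengths therefore cannot grow faster than $t^{1/3}$.

## IV. Effect of thermal noise

At fixed $T>0$, thermal fluctuations keep $E$ and $M$ from vanishing, so we work directly with the small-$\mathbf k$ part of the structure factor. The only property of the noise that we use is

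$$\left\langle\Big|\int_u^s\eta_{\mathbf q}\,du'\Big|^2\right\rangle\le2TL^{-d}\int_u^s|\mathbf k_{\mathbf q}|^2\,du'.$$

The fluctuation-dissipation relation gives equality here, and a short-wavelength cutoff on the noise preserves the inequality.

Let $B=1+\overline{\langle\varphi^6\rangle}$. Let $W[\,\cdot\,]$ denote the weight of a region, averaged over $t/2\le s\le t$.

**Theorem 4.** *Consider any solution with $B<\infty$, and let $n\ge1$ and $R\ge3n$. If $R^2\le n^2t/2$, then*

$$W\!\left[|\mathbf k|\le\frac1R,\ |k_x|\ge\frac{n^3}{\gamma R^3}\right]\le C\left(\frac Bn+\frac T{R^d}\right).\tag{27}$$

*If $R^2\ge n^3t$, then*

$$W\!\left[|\mathbf k|\le\frac1R\right]\le C\left(\frac Bn+\frac T{R^d}\right)+3w\!\left(\frac R{3n}\right).\tag{28}$$

*Proof.* Put $m_{\mathbf q}=\langle|\mu_{\mathbf q}|^2\rangle$ when $|\mathbf k_{\mathbf q}|\le1$, and $m_{\mathbf q}=0$ otherwise. For $|\mathbf k_{\mathbf q}|\le1$ we have $|\mu_{\mathbf q}|\le|(\varphi^3)_{\mathbf q}|+|\varphi_{\mathbf q}|$. Parseval's identity then gives

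$$\sum_{\mathbf q}\int_0^t(m_{\mathbf q}+S_{\mathbf q})\le5tB .$$

Distinct wave vectors (3) are at least $2\pi/L$ apart. At any time, at most $C(L/R)^d$ nonzero ones therefore lie in $|\mathbf k|\le1/R$. The mode $\mathbf q=0$ is constant.

If $|\mathbf k_{\mathbf q}|\le b\le1$ throughout $[u,s]$, Eq. (4) and the Schwarz inequality give

$$S_{\mathbf q}(s)\le3S_{\mathbf q}(u)+3(s-u)\,b^4\int_0^tm_{\mathbf q}+6TL^{-d}(s-u)\,b^2 .\tag{29}$$

Fix $\tau\le t/2$ and consider a mode with $|q_x|\ge n/(\gamma\tau R)$. Set $\tau_{\mathbf q}=n/(\gamma R|q_x|)\le\tau$. The times $s\in[t/2,t]$ at which $|\mathbf k_{\mathbf q}(s)|\le1/R$ form an interval of length at most $2\tau_{\mathbf q}/n$.

For such $s$, Eq. (29) holds with $b=2n/R$ for all $u\in[s-\tau_{\mathbf q},s]$. Averaging over $u$ bounds its first term by $3\tau_{\mathbf q}^{-1}\int_0^tS_{\mathbf q}$. Integrating over $s$ and summing over $\mathbf q$, we obtain

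$$W\!\left[|\mathbf k|\le\frac1R,\ |k_x|\ge\frac n{\gamma\tau R}\right]\le C\left(\frac Bn+\frac{Bn^3\tau^2}{R^4}+\frac{Tn^2\tau}{R^{d+2}}\right).\tag{30}$$

The choice $\tau=R^2/n^2$ gives Eq. (27).

For Eq. (28), take $\tau=t/2$ in Eq. (30). The remaining modes in $|\mathbf k|\le1/R$ have $|q_x|\le2n/(\gamma tR)$. They satisfy $|\mathbf k_{\mathbf q}|\le3n/R$ at all earlier times. Equation (29) with $u=0$ bounds their weight by

$$3w(R/3n)+C\left(Bn^4t^2R^{-4}+Tn^2tR^{-d-2}\right).$$

Adding the two contributions and using $R^2\ge n^3t$ completes the proof. ∎

Suppose that the initial state is well mixed, that $B$ stays bounded, and that a fixed positive weight, the domain peak, lies in $|\mathbf k|\le1/R$ with $R\gg1$. Equation (28), with a large fixed $n$, shows that $R$ is at most of order $t^{1/2}$. Equation (27), with a larger $n$, then places at least half of this weight at $|k_x|$ of order $1/(\gamma R^3)$ or smaller.

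For lengths read from the position of the peak, this means

$$\alpha_\perp\le\tfrac12,\qquad\alpha_x\ge3\alpha_\perp$$

at any temperature. In particular, growth of both lengths as $t^{1/3}$, suggested by the $T=5$ data of Ref. [8], can only be a transient. This agrees with the interpretation proposed there.

## V. Conclusions

We have derived growth bounds for the scalar Ginzburg–Landau model in shear flow, in two and three dimensions, uniformly in the shear rate and the system size. At $T=0$, no shear rate can make the mixture approach its pure phases faster than $t^{-1/3}$ on time average. Thick domains are necessarily long, with $R_x\ge c\gamma R_\perp^4$ once they have lasted for a time $R_\perp^3$. If separation does proceed at the Lifshitz–Slyozov rate, then $R_x\ge c\gamma t^{4/3}$ and the structure factor lies on the predicted anisotropic scales.

Several questions remain open.

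- We have not shown that coarsening continues, or that the bounds are attained after a random quench. The simulations of Ref. [9] indicate that they are not attained in $d=2$, so Theorem 3 is mainly of interest in $d=3$.
- For the free energy alone, the unconditional exponent is $2/5$. The value $1/3$ requires a bound on $M$ or on the viscosity.
- In $d=3$ the upper bound on the thickness concerns the smaller of the two transverse sizes.
- An upper bound on $R_x$ cannot follow from Eq. (9), because that condition admits fields independent of $x$. It would have to use the randomness of the initial state along the flow.
- Our estimates do not resolve the interior of the shell, where the four peaks and their oscillations [8] would lie.
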